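\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{assumption}[thm]{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\W}{\mathbb{W}}

\title[An elementary proof of the long term S-K rate]
{An elementary proof of the long term convergence rate of the Smoluchowski--Kramers approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\nu_m$ be the law of the position in a stationary solution of
\[
dX_t^m=Y_t^m dt,\qquad m\,dY_t^m=b(X_t^m)dt+\sigma(X_t^m)dB_t-Y_t^m dt
\]
on $\R^{2d}$, and let $\nu$ be the invariant measure of the small-mass limit
\[
dX_t=b(X_t)dt+\sigma(X_t)dB_t .
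\]
Suppose that the coefficients are Lipschitz, $b$ is dissipative, and $\sigma$ is bounded and uniformly elliptic. Liu, Liu and Xu showed by Stein's method that the $1$-Wasserstein distance between $\nu_m$ and $\nu$ is $O(\sqrt m|\ln m|)$. We give a short, self-contained proof of the stronger bound $O(\sqrt m)$ in every dimension. It rests on second moments, Gronwall's inequality and one Girsanov transform.
\end{abstract}
\maketitle

\section{Introduction}\label{se1}

\subsection{Background}

The position $X_t^m\in\R^d$ and the velocity $Y_t^m\in\R^d$ of a damped, randomly forced particle of mass $m$ satisfy
\begin{equation}\label{EQ1}
\begin{cases}
dX_t^m=Y_t^m dt,\\
m\,dY_t^m=b(X_t^m)dt+\sigma(X_t^m)dB_t-Y_t^m dt.
\end{cases}
\end{equation}
Here $B$ is a Brownian motion in $\R^d$, $b:\R^d\to\R^d$ and $\sigma:\R^d\to\R^{d\times d}$. The Smoluchowski--Kramers approximation neglects inertia and replaces \eqref{EQ1} by
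\begin{equation}\label{EQ2}
dX_t=b(X_t)dt+\sigma(X_t)dB_t .
\end{equation}
Its validity on bounded time intervals is classical \cite{N,F}. The long term question is how close the stationary position law $\nu_m$ of \eqref{EQ1} is to the invariant measure $\nu$ of \eqref{EQ2}.

One approach combines a finite-time estimate with a Wasserstein contraction of the limiting semigroup. Cerrai and Glatt-Holtz \cite{CG} used it for damped wave equations. Monmarch\'e and Ramil \cite{MR} used it, with the contraction theorem of Eberle \cite{E}, for constant $\sigma$ on the torus. They obtained the rate $\sqrt{m|\ln m|}$ for the joint law of position and rescaled velocity, and indicated an extension to $\R^d$.

A second approach goes through partial differential equations. Under the assumptions below, Liu, Liu and Xu \cite{LLX} proved that $\W_1(\nu_m,\nu)\le C\sqrt m|\ln m|$, and removed the logarithm when $d=1$ and the coefficients are differentiable. They solve the Stein equation by exponential ergodicity, bound the Hessian of the solution and its modulus of continuity by elliptic regularity, and estimate six error terms. Xie and Zhang \cite{XZ} treat general multiscale systems by Poisson and Kolmogorov equations in weighted H\"older spaces.

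For additive stable noise, Jin and Tao \cite{JT} shorten the Stein computation by evaluating the solution $f$ at $x+my$, and they remark that this can be adapted to the setting of \cite{LLX}. That adaptation should also remove the logarithm. However, for non-constant $\sigma$ its error term contains $\nabla^2f(x+my)$. It therefore still relies on the ergodic theorem, the Schauder estimate and the higher moment bounds used in \cite{LLX}.

This paper makes two contributions.
\begin{itemize}[leftmargin=*]
\item We prove $\W_1(\nu_m,\nu)\le C\sqrt m$ for all $d\ge1$ under the assumptions of \cite{LLX}. This contains both main theorems of that paper.
\item The proof uses no Stein equation, no elliptic regularity and no moment above the second, and it quotes no ergodic or contraction theorem. Let $P$ be the time-one transition kernel of \eqref{EQ2}. By Gronwall's inequality, $\nu_m$ and $\nu_mP$ are $O(\sqrt m)$ apart in $\W_2$. By Girsanov's theorem, $\nu_mP$ and $\nu_mP^2$ are then $O(\sqrt m)$ apart in a weighted total variation norm. The same Girsanov estimate shows that $P$ contracts this norm, so $\nu_mP$ lies within $O(\sqrt m)$ of the fixed point $\nu$.
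\end{itemize}

The ingredients are known, and our contribution is the way they are combined. The comparison of $\nu_m$ with $\nu_mP$ is the idea of \cite{CG,MR}. Proposition~\ref{overlap} is a weak form of the log-Harnack inequality \cite{RW,W}. We prove it by Wang's coupling by change of measure \cite{W}, written in a variable in which the drift is not singular. Proposition~\ref{contraction} follows the proof of Harris' theorem by Hairer and Mattingly \cite{HM}. The Lyapunov function in Section~\ref{se4} appears in \cite{JT} and is a variant of the one in \cite{LLX}. No result of these papers is assumed below.

The rest of this section fixes notation and states the theorem. Section~\ref{se2} collects the auxiliary results, Section~\ref{se3} deduces the theorem from them, and Sections~\ref{se4} and~\ref{se5} supply the remaining proofs.

\subsection{Notation}

We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the Hilbert--Schmidt norm, and $\mu(g)=\int g\,d\mu$. Let $\mathcal P_2$ be the set of probability measures on $\R^d$ with finite second moment. For $\mu,\mu'\in\mathcal P_2$ and $r=1,2$, put
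\[
\W_r(\mu,\mu')=\inf\bigl\{(\E|\xi-\xi'|^r)^{1/r}:\ \xi\sim\mu,\ \xi'\sim\mu'\bigr\},
\]
so that $\W_1\le\W_2$. For a weight $V(x)=K+|x|$ with $K>0$, put
\[
\|\mu-\mu'\|_V=\int V\,d|\mu-\mu'| .
\]
A $1$-Lipschitz function vanishing at the origin is bounded in absolute value by $V$. Hence Kantorovich duality gives
\begin{equation}\label{W1V}
\W_1(\mu,\mu')\le\|\mu-\mu'\|_V .
\end{equation}
Finally, $\mu P$ is the law of $X_1$ when $X$ solves \eqref{EQ2} with $X_0\sim\mu$, and $X^x$ is the solution started at $x$.

\subsection{Assumptions and main result}

The following hypotheses are those of \cite{LLX}. They are in force throughout the paper.

\begin{assumption}\label{A0}
({\bf Lipschitz coefficients}) For some $L>0$ and all $x,x'\in\R^d$,
\[
|b(x)-b(x')|+\|\sigma(x)-\sigma(x')\|\le L|x-x'| .
\]
We fix $L_b>0$ with $|b(x)|^2\le L_b(1+|x|^2)$ for all $x$.
\end{assumption}

\begin{assumption}\label{A1}
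({\bf Bounded elliptic noise}) We have $\|\sigma\|_\infty:=\sup_x\|\sigma(x)\|<\infty$, and $\sigma(x)\sigma^T(x)\ge\sigma_0I_d$ for some $\sigma_0>0$ and all $x$.
\end{assumption}

\begin{assumption}\label{A2}
({\bf Dissipativity}) For some $c_1,c_2>0$ and all $x$,
\[
\langle x,b(x)\rangle\le c_1-c_2|x|^2 .
\]
\end{assumption}

\begin{thm}\label{main}
Under Assumptions \ref{A0}--\ref{A2}, equation \eqref{EQ2} has a unique invariant probability measure $\nu$. For $0<m\le c_2/(2L_b)$, equation \eqref{EQ1} has an invariant probability measure, and the position marginal $\nu_m$ of every such measure $\pi_m$ satisfies
\[
\W_1(\nu_m,\nu)\le C\sqrt m .
\]
The constant $C$ depends only on $L,\sigma_0,\|\sigma\|_\infty,c_1,c_2$.
\end{thm}

Since $|\ln m|\ge1$ for $m\le1/e$, this implies \cite[Theorems 1.5 and 1.6]{LLX} on their full ranges of $m$. Uniqueness of $\pi_m$ is not needed. Below, $C$ denotes constants that depend only on the five parameters in the theorem.

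\section{Auxiliary lemmas}\label{se2}

\subsection{Invariant distributions and moment estimates}

Set
\[
C_0=2(c_1+c_2+\|\sigma\|_\infty^2),\qquad \gamma=e^{-c_2}<1,\qquad \Lambda=3e^{3L^2}.
\]

\begin{lem}\label{moments}
For every $x\in\R^d$,
\begin{equation}\label{drift}
\E|X_1^x|^2\le\gamma^2|x|^2+C_0 .
\end{equation}
Equation \eqref{EQ2} has an invariant probability measure, and every such measure lies in $\mathcal P_2$. If $0<m\le c_2/(2L_b)$, then \eqref{EQ1} has an invariant probability measure, and every such measure $\pi_m$ satisfies
\begin{equation}\label{mom}
\int\bigl(|x|^2+m|y|^2\bigr)\,\pi_m(dx,dy)\le C .
\end{equation}
\end{lem}

We shall use the following form of Gronwall's inequality twice.

\begin{lem}\label{gronwall}
Let $D_t=G_t+\int_0^t\beta_s\,ds+\int_0^t\Sigma_s\,dB_s$ on $[0,1]$, where $|\beta_s|+\|\Sigma_s\|\le L|D_s|$ and $\sup_{t\le1}\E|D_t|^2<\infty$. Then
\[
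\sup_{t\le1}\E|D_t|^2\le\Lambda\sup_{t\le1}\E|G_t|^2 .
\]
\end{lem}

\begin{proof}
The Cauchy--Schwarz inequality and It\^o's isometry give $\E|D_t|^2\le3\E|G_t|^2+3L^2\int_0^t\E|D_s|^2ds$. Apply Gronwall's inequality.
\end{proof}

\subsection{The transition kernel of the limiting equation}

The next two statements concern \eqref{EQ2} only. Set $\kappa=\Lambda/(4\sigma_0)$.

\begin{prop}\label{overlap}
Let $\mu,\mu'\in\mathcal P_2$, $w=\W_2(\mu,\mu')$, and $V(x)=K+|x|$ with $K>0$. Then
\begin{itemize}
\item[\rm(1)] $(\mu P\wedge\mu'P)(\R^d)\ge\frac12e^{-2\kappa w^2}$;
\item[\rm(2)] $\|\mu P-\mu'P\|_V^2\le4\kappa w^2\,(\mu P+\mu'P)(V^2)$.
\end{itemize}
\end{prop}

\begin{prop}\label{contraction}
There are $K>0$ and $\theta\in(0,1)$, depending only on $\gamma,C_0,\kappa$, such that for $V(x)=K+|x|$ and all $\mu,\mu'\in\mathcal P_2$,
\[
\|\mu P-\mu'P\|_V\le(1-\theta)\|\mu-\mu'\|_V .
\]
\end{prop}

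\section{Proof of the main result}\label{se3}

\begin{proof}[Proof of Theorem \ref{main}]
Lemma~\ref{moments} gives the existence of $\pi_m$ and $\nu$. It also places every invariant probability measure of \eqref{EQ2} in $\mathcal P_2$, so $\nu$ is unique by Proposition~\ref{contraction}. Let $V$ and $\theta$ be as in that proposition.

\medskip
\underline{\emph{Step 1}}: $\W_2(\nu_m,\nu_mP)\le C\sqrt m$.

Start \eqref{EQ1} from $\pi_m$, and let $X$ solve \eqref{EQ2} with the same Brownian motion and $X_0=X_0^m$. Then $X_1^m\sim\nu_m$ and $X_1\sim\nu_mP$. Adding the two lines of \eqref{EQ1} and subtracting \eqref{EQ2}, we find
\begin{align*}
X_t^m-X_t=m(Y_0^m-Y_t^m)&+\int_0^t\bigl(b(X_s^m)-b(X_s)\bigr)ds\\
&+\int_0^t\bigl(\sigma(X_s^m)-\sigma(X_s)\bigr)dB_s .
\end{align*}
By stationarity and \eqref{mom}, $\E|m(Y_0^m-Y_t^m)|^2\le4m^2\E|Y_0^m|^2\le Cm$. Lemma~\ref{gronwall} now gives $\E|X_1^m-X_1|^2\le Cm$.

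\medskip
\underline{\emph{Step 2}}: $\|\nu_mP-\nu_mP^2\|_V\le C\sqrt m$.

By \eqref{drift} and \eqref{mom}, $(\nu_mP+\nu_mP^2)(V^2)\le C$. The claim follows from Step 1 and Proposition~\ref{overlap}(2) with $\mu=\nu_m$ and $\mu'=\nu_mP$.

\medskip
\underline{\emph{Step 3}}: Conclusion.

Since $\nu P=\nu$, Proposition~\ref{contraction} gives
\[
\|\nu_mP-\nu\|_V\le\|\nu_mP-\nu_mP^2\|_V+(1-\theta)\|\nu_mP-\nu\|_V .
\]
All terms are finite, so $\|\nu_mP-\nu\|_V\le C\sqrt m/\theta$ by Step 2. By \eqref{W1V} and Step 1,
\[
\W_1(\nu_m,\nu)\le\W_2(\nu_m,\nu_mP)+\|\nu_mP-\nu\|_V\le C\sqrt m .\qedhere
\]
\end{proof}

\section{Proof of Lemma \ref{moments}}\label{se4}

\begin{proof}
Let $\mathcal A_m$ and $\mathcal A$ be the generators of \eqref{EQ1} and \eqref{EQ2}. We apply It\^o's formula only to quadratic functions of solutions with deterministic starting points, so the stochastic integrals have mean zero. First,
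\begin{equation}\label{lyap0}
\mathcal A|x|^2=2\langle x,b(x)\rangle+\|\sigma(x)\|^2\le C_0-2c_2|x|^2 ,
\end{equation}
and It\^o's formula for $e^{2c_2t}|X_t^x|^2$ gives \eqref{drift}. Next, using $4\langle y,b\rangle\le\frac43|y|^2+3|b|^2$ and $m|b(x)|^2\le\frac{c_2}2(1+|x|^2)$,
\begin{equation}\label{lyapm}
\begin{split}
\mathcal A_m\bigl(|x+my|^2+|my|^2\bigr)
&=2\langle x,b\rangle+4m\langle y,b\rangle-2m|y|^2+2\|\sigma\|^2\\
&\le C_0-\tfrac{c_2}2|x|^2-\tfrac23m|y|^2 .
\end{split}
\end{equation}

In both \eqref{lyap0} and \eqref{lyapm}, the generator applied to a function $H\ge0$ is at most $C_0-g$, where $g$ is a positive definite quadratic form. If $Q_t$ is the corresponding semigroup, It\^o's formula gives
\[
\frac1t\int_0^tQ_sg\,ds\le C_0+\frac Ht .
\]
So the time averages of the laws started from a fixed point are tight as $t\to\infty$. The semigroup is Feller because the coefficients are Lipschitz, so any weak limit point is invariant (Krylov--Bogoliubov). Moreover, any invariant probability measure $\pi$ satisfies
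\[
\pi(g\wedge N)=\pi\Bigl(\frac1t\int_0^tQ_s(g\wedge N)\,ds\Bigr)\le\pi\bigl((C_0+H/t)\wedge N\bigr).
\]
Letting $t\to\infty$ and then $N\to\infty$ yields $\pi(g)\le C_0$, which proves both moment claims.
\end{proof}

\section{Proof of Propositions \ref{overlap} and \ref{contraction}}\label{se5}

\subsection{Proof of Proposition \ref{overlap}}

\begin{proof}
Let $(\xi,\xi')$ be any coupling of $\mu$ and $\mu'$, independent of $B$, and let $X$ solve \eqref{EQ2} with $X_0=\xi$.

\medskip
\underline{\emph{Step 1}}: A path from $\xi'$ to $X_1$.

Consider the equation for $D$ given by $D_0=\xi'-\xi$ and
\[
dD_t=\frac{b(Z_t)-b(X_t)}{1-t}\,dt+\frac{\sigma(Z_t)-\sigma(X_t)}{1-t}\,dB_t,
\]
where $Z_t:=X_t+(1-t)D_t$ and the coefficients are set to zero at $t=1$. As functions of $D_t$, these progressively measurable coefficients vanish at the origin and are $L$-Lipschitz, uniformly in $t$. By It\^o's existence theorem there is a continuous solution on the closed interval $[0,1]$, bounded in $L^2$. Lemma~\ref{gronwall} gives $\E|D_t|^2\le\Lambda\E|\xi-\xi'|^2$.

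By construction $Z_0=\xi'$ and $Z_1=X_1$. The product rule gives
\[
dZ_t=b(Z_t)dt+\sigma(Z_t)(dB_t-u_tdt),\qquad u_t:=\sigma(Z_t)^{-1}D_t .
\]
The process $u$ is continuous on $[0,1]$, and $|u_t|^2\le|D_t|^2/\sigma_0$. Put
\[
R_t=\exp\Bigl(\int_0^t\langle u_s,dB_s\rangle-\frac12\int_0^t|u_s|^2ds\Bigr).
\]
By Jensen's inequality,
\begin{equation}\label{jensen}
\E\sqrt{R_1}\ge\exp\Bigl(-\frac14\E\int_0^1|u_s|^2ds\Bigr)\ge e^{-\kappa\E|\xi-\xi'|^2}.
\end{equation}

\medskip
\underline{\emph{Step 2}}: For every Borel function $g\ge0$,
\begin{equation}\label{girsanov}
\E[R_1g(X_1)]\le(\mu'P)(g).
\end{equation}

Let $\tau_N=1\wedge\inf\{t:|u_t|\ge N\}$. By Girsanov's theorem for bounded drifts, $B_t-\int_0^{t\wedge\tau_N}u_sds$ is a Brownian motion under the probability measure $R_{\tau_N}\mathbb P$, and $\xi'$ still has law $\mu'$. Under this measure, the solution of \eqref{EQ2} started at $\xi'$ and driven by the new Brownian motion has law $\mu'P$ at time $1$. By pathwise uniqueness it agrees with $Z$ up to $\tau_N$. Since $Z_1=X_1$, we obtain
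\[
\E\bigl[R_1g(X_1)\mathbf 1_{\{\tau_N=1\}}\bigr]\le(\mu'P)(g).
\]
As $u$ is continuous, the events $\{\tau_N=1\}$ increase to an event of probability one, and \eqref{girsanov} follows.

\medskip
\underline{\emph{Step 3}}: Proof of (1) and (2).

Let $p$ and $q$ be the densities of $\mu P$ and $\mu'P$ with respect to $\lambda=\mu P+\mu'P$, and let $A=\int\sqrt{pq}\,d\lambda$. Almost surely $p(X_1)>0$, and also $q(X_1)>0$, by \eqref{girsanov} with $g=\mathbf 1_{\{q=0\}}$. Now take $g=\sqrt{p/q}\,\mathbf 1_{\{q>0\}}$, for which $(\mu'P)(g)=\E[1/g(X_1)]=A$. By the Cauchy--Schwarz inequality and \eqref{girsanov},
\[
\bigl(\E\sqrt{R_1}\bigr)^2\le\E[R_1g(X_1)]\;\E[1/g(X_1)]\le A^2 .
\]
Combining this with \eqref{jensen} and optimizing over the coupling gives
\[
A\ge e^{-\kappa w^2}\ge1-\kappa w^2 .
\]
Both claims now follow from the Cauchy--Schwarz inequality. For (1),
\[
A^2\le\int(p\wedge q)\,d\lambda\int(p\vee q)\,d\lambda\le2\,(\mu P\wedge\mu'P)(\R^d).
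\]
For (2),
\begin{align*}
\Bigl(\int V|p-q|\,d\lambda\Bigr)^2
&\le\int(\sqrt p-\sqrt q)^2d\lambda\int V^2(\sqrt p+\sqrt q)^2d\lambda\\
&\le4(1-A)\,(\mu P+\mu'P)(V^2).\qedhere
\end{align*}
\end{proof}

\subsection{Proof of Proposition \ref{contraction}}

\begin{proof}
Choose $K>0$ so large that
\[
\psi(s):=(1-\gamma)s+Ke^{-2\kappa s^2}-2\sqrt{C_0}>0\qquad\text{for all }s\ge0 .
\]
This is possible because only $s\le2\sqrt{C_0}/(1-\gamma)$ imposes a condition. The function $\psi(s)/(2K+s)$ is continuous and positive on $[0,\infty)$, and tends to $1-\gamma$ at infinity. Its infimum $\theta$ therefore lies in $(0,1)$.

Let $x,x'\in\R^d$ and $s=|x|+|x'|\ge|x-x'|$. We have
\[
|\delta_xP-\delta_{x'}P|=\delta_xP+\delta_{x'}P-2(\delta_xP\wedge\delta_{x'}P),
\]
and $\E|X_1^x|\le\gamma|x|+\sqrt{C_0}$ by \eqref{drift}. Since $V\ge K$, Proposition~\ref{overlap}(1) yields
\begin{align*}
\|\delta_xP-\delta_{x'}P\|_V
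&\le2K+\gamma s+2\sqrt{C_0}-Ke^{-2\kappa s^2}\\
&=2K+s-\psi(s)\le(1-\theta)\bigl(V(x)+V(x')\bigr).
\end{align*}
For $\mu\ne\mu'$, the Jordan decomposition gives $\mu-\mu'=c(\eta-\eta')$, where $c>0$ and $\eta,\eta'$ are mutually singular probability measures. Integrating the last bound against $c\,\eta(dx)\eta'(dx')$, we conclude that
\[
\|\mu P-\mu'P\|_V\le(1-\theta)\,c\,\bigl(\eta(V)+\eta'(V)\bigr)=(1-\theta)\|\mu-\mu'\|_V .\qedhere
\]
\end{proof}

\end{document}
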